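\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}
 {\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}
 {\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}
 {\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A SHORT PROOF OF THE SCALING LIMITS FOR THE BLOCK COUNTING
PROCESS AND THE FIXATION LINE OF COALESCENTS WITH DUST}

\begin{abstract}
Gaiser and M\"ohle showed that the block counting process and the fixation
line of an exchangeable coalescent with dust, started from $n$ and divided
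by $n$, converge to the frequency of singletons and to its reciprocal. We
derive both limits from one pathwise inequality. Every event of the Poisson
construction acts on the number of lineages by a nearly linear map of slope
at most one, and when such maps are composed, in any order, their errors at
most add up. Forward composition gives the block counting process, and
backward composition gives the inverse of the fixation line. The proof needs
no semigroups, generators, higher moments or tightness criteria. It yields
convergence in $L^1$, uniformly on bounded time intervals. One further
estimate gives almost sure convergence, uniformly over all times.

\vspace{2mm}

\noindent Keywords: block counting process; dust; exchangeable coalescent;
fixation line; lookdown construction; paintbox

\vspace{2mm}

\noindent 2020 Mathematics Subject Classification:
Primary 60J90; 60F17; Secondary 60J27; 92D15
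\end{abstract}

\subsection{Introduction} \label{intro}
An exchangeable coalescent $\Pi=(\Pi_t)_{t\ge 0}$ is a Markov process of
partitions of $\nz:=\{1,2,\ldots\}$ in which several groups of blocks may
merge at once. By Schweinsberg \cite{schweinsberg}, its law is encoded by a
finite measure $\Xi$ on
\[
\Delta\ :=\ \Big\{x=(x_r)_{r\in\nz}\,:\,x_1\ge x_2\ge\cdots\ge 0,\
|x|:=\sum_{r\ge 1}x_r\le 1\Big\}.
\]
Write $x_0:=1-|x|$ and $(x,x):=\sum_{r\ge 1}x_r^2$, and let
$\nu({\rm d}x):=\Xi({\rm d}x)/(x,x)$ on $\Delta\setminus\{0\}$. The
coalescent has dust if
\begin{equation} \label{dust}
\Xi(\{0\})\ =\ 0\qquad\mbox{and}\qquad
\int_\Delta |x|\,\nu({\rm d}x)\ <\ \infty.
\end{equation}
The block counting process $N^{(n)}$ records how many blocks of $\Pi_t$ meet
$[n]:=\{1,\ldots,n\}$. The fixation line $L^{(n)}$ lives in the lookdown
population model of Donnelly and Kurtz \cite{donnellykurtz}. There,
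$L_t^{(n)}+1$ is the lowest level held at time $t$ by a descendant of the
individual at level $n+1$ at time $0$, and $L_t^{(n)}=\infty$ if no
descendant is left.

The main limit theorem of Gaiser and M\"ohle \cite[Theorem 2.13]{gm} says
that, under (\ref{dust}), $N^{(n)}/n$ and $L^{(n)}/n$ converge in the
Skorohod space to the frequency of singletons $S$ and to $1/S$. Their proof
for $N^{(n)}$ computes all moments of the number of singletons, controls the
other blocks by a result of Freund and M\"ohle \cite{freundmoehle} on the
number of collisions, and deduces uniform convergence of the semigroups. For
$L^{(n)}$ they use Siegmund duality and a second semigroup argument. M\"ohle
\cite{moehle21} gave another proof for $N^{(n)}$, with a rate, through the
generators. M\"ohle and Vetter \cite{mv1,mv2} also work with generators and
duality. They cover many dust-free coalescents, but assume that $\Xi$ has no
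mass on $\{|x|=1\}$. All these proofs pass through a general convergence
theorem for Markov processes.

The proof below compares the paths directly and assumes only (\ref{dust}).
Its tools are the law of large numbers, the triangle inequality, the formula
for the mean of a Poisson sum, and dominated convergence.

Several ingredients are known. The subordinator $-\log S$ is due to Pitman
\cite{pitman1} for $\Lambda$-coalescents and to M\"ohle \cite{moehle10} in
general. For $\Lambda$-coalescents, couplings of $N^{(n)}$ with this
subordinator were developed by Gnedin, Iksanov and Marynych \cite{gim} and,
on a finer logarithmic scale, by Kersting, Schweinsberg and Wakolbinger
\cite{ksw}; see also \cite{kw}. These are the closest precedents for our
method. Reading the lookdown model as a composition of random partitions is
the viewpoint of Labb\'e \cite{labbe} and Gufler \cite{gufler}. The inversion
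formula (\ref{inverse}) is the observation behind H\'enard's
\cite[Lemma 2.1]{henard}. The law of large numbers for the paintbox is
classical and is also used in \cite{mv2}. Our contribution is Proposition
\ref{pathwise}, an error bound which ignores the order of the events and
therefore treats both processes at once.

Section \ref{results} recalls the construction and states the results.
Section \ref{examples} evaluates the bounds for the two examples of
\cite{gm}. The proofs are in Section \ref{proofs}, and the appendix adds
almost sure convergence.

\subsection{Results} \label{results}
We start from Kingman's paintbox \cite{kingman}. Given $x\in\Delta$, throw
balls $1,2,\ldots$ independently into boxes $0,1,2,\ldots$, hitting box $r$
with probability $x_r$. Let $\xi_i$ be the box of ball $i$ and $P_x$ the law
of $\xi=(\xi_i)_{i\in\nz}$. Two distinct balls get the same color exactly
when they share a box other than $0$. Number the colors in order of
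appearance. Let $a(i)$ be the color of ball $i$, and let $Y(m)=Y(m,x)$ be the
number of colors among the first $m$ balls. Then
\begin{equation} \label{segment}
a([m])\ =\ [Y(m)]\ \subseteq\ [m],
\end{equation}
and $a$ is the identity on $[m]$ if $Y(m)=m$.

Let $(s,x,\xi)$ run through the atoms of a Poisson process with intensity
${\rm d}s\,\nu({\rm d}x)\,P_x({\rm d}\xi)$, $s>0$. (If $\Xi(\{0\})>0$, which
is allowed only in Proposition \ref{duality}, add for each pair $i<j$, at
rate $\Xi(\{0\})$, atoms at which only the balls $i$ and $j$ share a color.)
Atoms are indexed by their times, so we write $a_s$ and $Y_s$. Sums and
products over $s$ extend over the atoms.

The atoms with $Y_s(m)<m$ arrive at a rate of at most
$\binom{m}{2}\Xi(\Delta)<\infty$. Let $s_1<\cdots<s_l$ be those in $(0,t]$,
and define on $[m]$
\[
F_t\ :=\ a_{s_l}\circ\cdots\circ a_{s_1},\qquad
A_t\ :=\ a_{s_1}\circ\cdots\circ a_{s_l}.
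\]
All other atoms act as the identity on $[m]$, so inserting finitely many of
them changes nothing. In particular, the definitions are consistent in $m$.

The partitions $\Pi_t$ of $\nz$ into the level sets of $F_t$ form the
$\Xi$-coalescent. This is the Poisson construction of
\cite[Section 3]{schweinsberg}. In the lookdown model, the individual at
level $i$ at time $s$ is a child of the one at level $a_s(i)$ at time $s-$.
Thus $A_t(i)$ is the level at time $0$ of the ancestor of level $i$ at time
$t$, and
\[
L_t^{(n)}\ :=\ \inf\{i\in\nz:A_t(i)=n+1\}-1,\qquad\inf\emptyset:=\infty.
\]
By (\ref{segment}) we have $F_t([m])=[N_t^{(m)}]$ and
$A_t([m])=[M_t^{(m)}]$, where
\begin{equation} \label{compose}
N_t^{(m)}\ =\ Y_{s_l}\circ\cdots\circ Y_{s_1}(m),\qquad
M_t^{(m)}\ :=\ Y_{s_1}\circ\cdots\circ Y_{s_l}(m).
\end{equation}
Since $L_t^{(n)}\ge m$ means that $n+1\notin A_t([m])$,
\begin{equation} \label{inverse}
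L_t^{(n)}\ge m\quad\Longleftrightarrow\quad M_t^{(m)}\le n,
\qquad m,n\in\nz,\ t\ge 0.
\end{equation}
Both processes in (\ref{compose}) are non-increasing, right-continuous step
functions of $t$. Hence $L^{(n)}$ is non-decreasing and right-continuous,
with values in $\{n,n+1,\ldots\}\cup\{\infty\}$.

The first statement confirms that $L$ is the process of \cite{gm}, and it
recovers the duality theorem \cite[Theorem 2.9]{gm} by H\'enard's argument.
It is not used for the limit theorem. Put $Y(\infty):=\sup_mY(m)$,
$N_t^{(\infty)}:=\sup_mN_t^{(m)}$ and $L_t^{(\infty)}:=\infty$. For
$j<i\le\infty$ let $q_{ij}$ be the rate of atoms with $Y_s(i)=j$. These are
the rates of the block counting process. Let $\gamma_{ij}$, $i<j\le\infty$,
be the jump rates of the fixation line. Complete both arrays to triangular
matrices with row sums zero.

\begin{proposition}[Rates and duality] \label{duality}
Let $\Xi$ be any finite measure on $\Delta$. For $i<j<\infty$,
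\[
\gamma_{ij}\ =\ \Xi(\{0\})\binom{j}{2}\delta_{j,i+1}
+\int_\Delta\pr\big(Y(j,x)=i,\,Y(j+1,x)=i+1\big)\,\nu({\rm d}x),
\]
and $\gamma_{i\infty}=\nu(\{x:x_1+\cdots+x_i=1\})$. For
$i,j\in\nz\cup\{\infty\}$ and $t\ge 0$,
\[
\pr(N_t^{(i)}\le j)\ =\ \pr(L_t^{(j)}\ge i)\qquad\mbox{and}\qquad
\sum_{k\le j}q_{ik}\ =\ \sum_{i\le k\le\infty}\gamma_{jk}.
\]
\end{proposition}

\begin{remark}
Our lookdown rule preserves the order of the lineages, as in \cite{gufler}.
The verbal description in \cite[Section 1]{gm} agrees with it for
$\Lambda$-coalescents. Read literally, that description would let lineages
cross at simultaneous mergers (compare \cite[Remark 5.3]{gufler}). The proofs
in \cite{gm} rest on the monotonicity of $L^{(n)}$ in $n$ and on the rates
above \cite[Proposition 2.5]{gm}, so they concern the process defined here.
\end{remark}

From now on assume (\ref{dust}). For an atom $(s,x,\xi)$ put $c_s:=1-|x|$,
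and define
\[
S_t\ :=\ \prod_{s\le t}c_s,\qquad t\ge 0.
\]
Then $Z_t:=-\log S_t=\sum_{s\le t}(-\log c_s)$ is, by construction, the
drift-free $[0,\infty]$-valued subordinator with Laplace exponent
$\Phi(\eta)=\int_\Delta(1-(1-|x|)^\eta)\,\nu({\rm d}x)$, $\eta>0$.
We measure how far $Y$ is from a linear map by
\[
d(n,x)\ :=\ \max_{j\in[n]}|Y(j,x)-jx_0|,\qquad
\rho(n)\ :=\ \frac1n\int_\Delta\me(d(n,x))\,\nu({\rm d}x).
\]

\begin{lemma}[One event] \label{urn}
For each $x\in\Delta$, $d(n,x)/n\to 0$ almost surely as $n\to\infty$. Under
(\ref{dust}), $\rho(n)\to 0$.
\end{lemma}

Let $d_s(n):=\max_{j\in[n]}|Y_s(j)-jc_s|$ be the error of the atom at time
$s$, and let $D_T(n):=\sum_{s\le T}d_s(n)$.

\begin{proposition}[Pathwise bounds] \label{pathwise}
For $0\le t\le T$ and $n,k\in\nz$, with $n/\infty:=0$,
\[
\bigg|\frac{N_t^{(n)}}{n}-S_t\bigg|\ \le\ \frac{D_T(n)}{n}
\qquad\mbox{and}\qquad
\bigg|\frac{n}{L_t^{(n)}}-S_t\bigg|\ \le\ \frac1k+\frac{D_T(kn)}{n}.
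\]
\end{proposition}

Taking expectations gives the theorem of Gaiser and M\"ohle, together with
explicit bounds.

\begin{theorem} \label{main}
Let $\Pi$ be a $\Xi$-coalescent satisfying (\ref{dust}). For $T>0$ and
$n,k\in\nz$,
\begin{equation} \label{bounds}
\me\sup_{t\le T}\bigg|\frac{N_t^{(n)}}{n}-S_t\bigg|\ \le\ T\rho(n),\qquad
\me\sup_{t\le T}\bigg|\frac{n}{L_t^{(n)}}-S_t\bigg|
\ \le\ \frac1k+Tk\rho(kn).
\end{equation}
Both expectations tend to $0$ as $n\to\infty$. Consequently, in probability
and hence in distribution,
\begin{enumerate}
\item[a)] $(N_t^{(n)}/n)_{t\ge 0}\to(S_t)_{t\ge 0}=(e^{-Z_t})_{t\ge 0}$ in
$D_{[0,1]}[0,\infty)$;
\item[b)] $(L_t^{(n)}/n)_{t\ge 0}\to(1/S_t)_{t\ge 0}=(e^{Z_t})_{t\ge 0}$ in
$D_{[1,\infty]}[0,\infty)$, where $1/0:=\infty$.
\end{enumerate}
For every $t\ge 0$, $S_t$ is almost surely the frequency of singletons of
$\Pi_t$.
\end{theorem}

\begin{remarks}
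\begin{enumerate}
\item[1.] The measure $\nu$ may be infinite and may charge $\{|x|=1\}$. Thus
$S$ may jump to $0$ and $L^{(n)}$ may reach $\infty$. None of these cases
needs its own argument.
\item[2.] That the frequency of singletons has the law of $e^{-Z}$ is known
\cite{moehle10} and is taken as given in \cite{gm}. Here it is a consequence
of a).
\item[3.] The convergence is in fact almost sure and uniform on
$[0,\infty)$; see Proposition \ref{almostsure}.
\end{enumerate}
\end{remarks}

\subsection{The Dirichlet and the Poisson--Dirichlet coalescent}
\label{examples}
In both examples $\nu$ is a probability measure on $\{|x|=1\}$. So $S$ drops
from $1$ to $0$ at a standard exponential time, $d(n,x)=Y(n,x)$, and
$n\rho(n)$ is the mean number of boxes occupied by $n$ balls.

For the Dirichlet coalescent with $b$ boxes, $\rho(n)\le b/n$. Letting
$k\to\infty$ shows that both expectations in (\ref{bounds}) are at most
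$Tb/n$.

For the Poisson--Dirichlet coalescent with parameters $\alpha$ and $\theta$,
the mean number of occupied boxes is $O(\log n)$ if $\alpha=0$ and
$O(n^\alpha)$ if $0<\alpha<1$ \cite[Chapter 3]{pitman2}. In the first case
both expectations are $O(n^{-1}\log n)$, by the choice $k=n$. In the second
case they are $O(n^{\alpha-1})$ and $O(n^{-\beta})$ respectively, where
$\beta:=(1-\alpha)/(1+\alpha)$, by the choice $k=\lceil n^\beta\rceil$. We do
not claim that these orders are optimal.

\subsection{Proofs} \label{proofs}
The first three proofs establish the limit theorem.

\begin{proof} (of Lemma \ref{urn})
Let $B(j)$ be the number of balls outside box $0$ among the first $j$. For
every $r\in\nz$,
\[
j-B(j)\ \le\ Y(j)\ \le\ j-B(j)+r+\#\{i\le j:\xi_i>r\}.
\]
Divide by $j$, apply the strong law of large numbers, and let $r\to\infty$.
This gives $Y(j)/j\to x_0$, and hence $d(n,x)/n\to 0$, almost surely. As
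$d(n,x)/n\le 1$, the means tend to $0$ as well. Furthermore, for $j\le n$,
\[
|Y(j)-jx_0|\ =\ \big|\,j|x|-(j-Y(j))\big|\ \le\ n|x|+B(n),
\]
so $\me(d(n,x))/n\le 2|x|$. This bound is $\nu$-integrable by (\ref{dust}),
and dominated convergence yields $\rho(n)\to 0$.
\end{proof}

\begin{proof} (of Proposition \ref{pathwise})
Fix $m\in\nz$. Since $0\le c_s\le 1$, for $j\in[m]$ and real $y$ we have
\[
|Y_s(j)-c_sy|\ \le\ |Y_s(j)-c_sj|+c_s|j-y|\ \le\ d_s(m)+|j-y|,
\]
and $Y_s(j)$ lies again in $[m]$. Start from $j=y=m$ and iterate. For
distinct atoms $u_1,\ldots,u_p\le t$, listed in any order, we get
\[
|Y_{u_p}\circ\cdots\circ Y_{u_1}(m)-m\,c_{u_1}\cdots c_{u_p}|
\ \le\ d_{u_1}(m)+\cdots+d_{u_p}(m)\ \le\ D_T(m).
\]
Suppose the list contains the atoms $s_1,\ldots,s_l$ of (\ref{compose}). Then
the composition equals $N_t^{(m)}$ if the list is increasing, and $M_t^{(m)}$
if it is decreasing. Letting the list exhaust the atoms in $(0,t]$ gives
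\begin{equation} \label{key}
|N_t^{(m)}-mS_t|\ \le\ D_T(m)\qquad\mbox{and}\qquad
|M_t^{(m)}-mS_t|\ \le\ D_T(m).
\end{equation}
The first inequality is the claim for $N$. It remains to invert the second.

Suppose that $m:=L_t^{(n)}<kn$. By (\ref{inverse}),
$M_t^{(m)}\le n<M_t^{(m+1)}$. As $A_t([m+1])$ has at most one element more
than $A_t([m])$, this forces $M_t^{(m)}=n$. Since $n\le m<kn$, (\ref{key})
gives
\[
|n/m-S_t|\ \le\ D_T(m)/m\ \le\ D_T(kn)/n.
\]

Suppose instead that $kn\le L_t^{(n)}\le\infty$. Then $M_t^{(kn)}\le n$ by
(\ref{inverse}), so $knS_t\le n+D_T(kn)$ by (\ref{key}). Hence $S_t$ and
$n/L_t^{(n)}$ both lie in the interval $[0,1/k+D_T(kn)/n]$.
\end{proof}

\begin{proof} (of Theorem \ref{main})
The mean of a non-negative sum over the atoms of a Poisson process is the
integral against the intensity. Thus $\me(D_T(n))=Tn\rho(n)$, and Proposition
\ref{pathwise} gives (\ref{bounds}). Let $n\to\infty$ and then $k\to\infty$.
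By Lemma \ref{urn}, both expectations tend to $0$. Locally uniform
convergence implies Skorohod convergence, and $|1/y-1/z|$ is a metric for the
topology of $[1,\infty]$. This proves a) and b).

For the last assertion we use Kingman's representation \cite{kingman}: an
exchangeable random partition of $\nz$, such as $\Pi_t$, is distributed as
the partition into colors of a paintbox with random $x$. Almost surely, each
box receives either no ball or infinitely many. So the singletons are the
balls in box $0$, and their frequency is $x_0=\lim_nY(n)/n$. Therefore the
frequency of singletons of $\Pi_t$ is almost surely $\lim_nN_t^{(n)}/n$,
which equals $S_t$ by (\ref{bounds}).
\end{proof}

\begin{proof} (of Proposition \ref{duality})
At an atom $s$, (\ref{compose}) gives $M_s^{(m)}=M_{s-}^{(Y_s(m))}$. By
(\ref{inverse}), the atom therefore moves the fixation line from $i$ to
$\sup\{m:Y_s(m)\le i\}$. This equals $j<\infty$ exactly when $Y_s(j)=i$ and
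$Y_s(j+1)=i+1$. It equals $\infty$ exactly when $Y_s(\infty)\le i$, which
almost surely means $x_1+\cdots+x_i=1$. The formulas for $\gamma$ follow. For
$j<i$, both sums in the proposition equal the rate of atoms with
$Y_s(i)\le j$. For $i\le j$, both are full row sums and vanish.

The reflection $s\mapsto t-s$ preserves the law of the Poisson process on
$(0,t)$ and exchanges the two compositions in (\ref{compose}). So for
$i,j\in\nz$,
\[
\pr(N_t^{(i)}\le j)\ =\ \pr(M_t^{(i)}\le j)\ =\ \pr(L_t^{(j)}\ge i).
\]
Letting $i\to\infty$ covers $i=\infty$. For $j=\infty$ both sides equal $1$.
\end{proof}

\subsection{Appendix} \label{appendix}
To obtain almost sure convergence we apply dominated convergence to the
series $D_T(n)/n$ itself, instead of its mean.

\begin{proposition} \label{almostsure}
Under (\ref{dust}), almost surely,
\[
\lim_{n\to\infty}\sup_{t\ge 0}\bigg|\frac{N_t^{(n)}}{n}-S_t\bigg|
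\ =\ \lim_{n\to\infty}\sup_{t\ge 0}\bigg|\frac{n}{L_t^{(n)}}-S_t\bigg|
\ =\ 0.
\]
\end{proposition}

\begin{proof}
Fix $x\ne 0$ and put $G:=\sup_j(1-Y(j)/j)$. The first ball outside box $0$
has a new color, so $j-Y(j)\le\max(B(j)-1,0)$. If $G>u>0$, there is therefore
a $j$ such that $k:=B(j)$ satisfies $k-1>uj$. Then $k\ge 2$, and at least $k$
of the first $\lfloor k/u\rfloor$ balls miss box $0$. For $u\ge 2e|x|$, a
union bound gives
\[
\pr(G>u)\ \le\ \sum_{k\ge 2}\frac{(k|x|/u)^k}{k!}
\ \le\ \sum_{k\ge 2}\Big(\frac{e|x|}{u}\Big)^k
\ \le\ 2\Big(\frac{e|x|}{u}\Big)^2.
\]
Integration over $u$ yields $\me(G)\le 2e|x|+e|x|=3e|x|$.

Let $G_s$ be the corresponding variable for the atom at time $s$. Then
$d_s(n)/n\le(1-c_s)+G_s$ for all $n$. By (\ref{dust}), the sum of these
bounds over $s\le T$ has finite mean, so it is almost surely finite. By Lemma
\ref{urn}, almost surely $d_s(n)/n\to 0$ for every atom. Hence
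$D_T(n)/n\to 0$ almost surely for every $T\in\nz$, and Proposition
\ref{pathwise} gives uniform convergence on each $[0,T]$.

If $\Xi=0$, all three processes are identically $1$. Otherwise
$\me(S_T)=e^{-T\Phi(1)}\to 0$, so $S_T\downarrow 0$ almost surely. Let $X$ be
either $N^{(n)}/n$ or $n/L^{(n)}$. Since $X$ and $S$ are non-negative and
non-increasing,
\[
\sup_{t\ge T}|X_t-S_t|\ \le\ S_T+|X_T-S_T|.
\]
Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\end{document}
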